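\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\op}{\operatorname}
\newcommand{\X}{\mathsf{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sc}{\operatorname{Sc}}

\title[Symmetric and quadratic vertices]{The symmetric, symplectic and quadratic vertices of a module in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an indecomposable module for a finite group $G$ in characteristic $2$, with Green vertex $V$ and source $Z$. Murray proved that each symmetric vertex of $M$ contains a Green vertex with index at most $2$. We determine exactly which subgroups occur, for symmetric, symplectic and quadratic forms, and for lattices as well as for modules over a field. The answer is given by the involutions of $N_G(V)/V$ and one modular character.

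It follows that at most one module with vertex $V$ and source $Z$ has symmetric type but not quadratic type. A self-dual irreducible module fails to have quadratic type precisely when $Z$ is self-dual, is not of quadratic type, and has a stabilizer of odd order in $N_G(V)/V$.

We also find all symmetric vertices of a real $2$-block, regarded as a bimodule. They need not be conjugate, which answers a question of Murray.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Throughout, $G$ is a finite group and $R$ is a complete Noetherian commutative local ring whose residue field $k$ is algebraically closed of characteristic $2$. The main case is $R=k$, but $R$ may also be a valuation ring of characteristic $0$. We consider three {\em types} $\X$ of form on an $RG$-module $M$: symmetric bilinear, symplectic (that is, alternating bilinear) and quadratic. A quadratic form is non-degenerate if its polarization is. We say that $M$ has type $\X$ if it carries a non-degenerate $G$-invariant $\X$-form.

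Such a form is {\em $H$-projective}, for $H\leq G$, if it is an orthogonal summand of a form induced from a non-degenerate invariant $\X$-form on an $RH$-module. An {\em $\X$-vertex} of an indecomposable module $M$ is a subgroup $H$ which is minimal among those for which $M$ has a non-degenerate $H$-projective $\X$-form.

J.~C.~Murray \cite{M16} introduced these notions for symmetric forms over $k$. His main result \cite[Theorem 1.2]{M16} is that a symmetric vertex contains a Green vertex with index $1$ or $2$, the index being $1$ exactly when some invariant form is non-degenerate on a source. He also observed that the symmetric vertices of a module need not be conjugate. That theorem starts from a module which is known to have symmetric type. It does not say which modules these are or which subgroups are their symmetric vertices, and it does not cover quadratic forms. For projective modules the question of type was settled by R.~Gow and W.~Willems \cite{GW93}, with further criteria in \cite[Theorem 1.6]{M16} and \cite{GM19}. Gow and Willems also showed that Green correspondence respects types \cite{GW95}. Here we treat all indecomposable modules and all three types.

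Fix a $2$-subgroup $V$ of $G$ and an indecomposable $RV$-module $Z$ with vertex $V$. Let $\cM$ be the set of isomorphism classes of indecomposable $RG$-modules with vertex $V$ and source $Z$. Put
$$
\ov N=N_G(V)/V,\qquad N=\{x\in\ov N\mid {}^xZ\cong Z\},\qquad N^-=\{x\in\ov N\mid {}^xZ\cong Z^*\}.
$$
Puig correspondence matches the $M\in\cM$ with the irreducible modules $S_M$ of a twisted group algebra $\Lambda=\bigoplus_{x\in N}ku_x$, and $\dim S_M$ is the multiplicity of $M$ in $\op{Ind}_V^GZ$. We write $\chi_M(x)\in k$ for the trace of $u_x$ on $S_M$. Only the vanishing of $\chi_M(x)$ will matter, so the scaling of $u_x$ is irrelevant.

If $Z$ is self-dual then $\Lambda\cong kN$, and exactly one self-dual $M\in\cM$ has odd multiplicity in $\op{Ind}_V^GZ$ (Lemma \ref{L:Scott}). We denote this module by $\Sc(V,Z)$. It is a Scott module when $Z$ is trivial, and it is the module of \cite[Theorem 1.7]{M16} when $R=k$ and $Z$ has symmetric type.

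For $t\in\ov N$ with $t^2=1$, let $T_t$ be the preimage of $\langle t\rangle$ in $N_G(V)$.

\begin{Definition}\label{D:admissible}
The identity of $\ov N$ is {\em $\X$-admissible} if $Z$ has type $\X$. An involution $t\in\ov N$ is {\em $\X$-admissible} if\/ $\op{Ind}_V^{T_t}Z$ has a non-degenerate $T_t$-invariant $\X$-form which vanishes on $1\otimes Z$.
\end{Definition}

Admissible elements lie in $N^-$. Admissibility involves only the $2$-group $T_t$ and the module $Z$, and it does not depend on $M$. We say that $t$ inverts $x$ if $txt^{-1}=x^{-1}$. Our main result is:

\begin{Theorem}\label{T:main}
Let $M\in\cM$ be self-dual and let $H\leq G$. Then $M$ has a non-degenerate $H$-projective $\X$-form if and only if\/ $T_t\leq_GH$ for some $\X$-admissible $t$ such that
\begin{equation}\label{E:star}
t\mbox{ inverts a $2$-regular element $x\in N$ with }\chi_M(x)\ne0.
\end{equation}
Consequently:
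\begin{itemize}
\item[(i)] If $Z$ has type $\X$ and $M\cong\Sc(V,Z)$, then $M$ has type $\X$ and its $\X$-vertices are the $G$-conjugates of\/ $V$.
\item[(ii)] In every other case the $\X$-vertices of $M$ are exactly the $G$-conjugates of the groups $T_t$, where $t$ runs over the $\X$-admissible involutions satisfying \eqref{E:star}. In particular $M$ has type $\X$ if and only if there is such an involution.
\end{itemize}
\end{Theorem}

We prove this in \ref{SS:main}, without using Murray's theorem. In \ref{SS:fields} we extend it to decomposable modules and to arbitrary fields of characteristic $2$.

An involution is admissible for symmetric forms if and only if it is admissible for quadratic forms. So the two types can differ on only one member of $\cM$:

\begin{Theorem}\label{T:quadratic}
\begin{itemize}
\item[(i)] Let $M\in\cM$ have symmetric type. Unless $Z$ has symmetric type and $M\cong\Sc(V,Z)$, the module $M$ has quadratic type, and its quadratic vertices are its symmetric vertices. If $R=k$, these are also its symplectic vertices.
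\item[(ii)] Let $Z$ be self-dual. Then $\Sc(V,Z)$ has quadratic type if and only if $Z$ has quadratic type or $N$ contains a quadratic-admissible involution.
\end{itemize}
\end{Theorem}

Deciding which self-dual irreducible $kG$-modules have quadratic type is recorded as an open problem in \cite[\S2.3]{M16} and in \cite{GM21}. The latter paper reduces it along normal subgroups. We reduce it to the source:

\begin{Theorem}\label{T:irreducible}
Let $M$ be a self-dual irreducible $kG$-module with vertex $V$ and source $Z$. Then $M$ is not of quadratic type if and only if $Z$ is self-dual, $Z$ is not of quadratic type and $|N|$ is odd. In that case either $M$ is trivial or $Z$ has symplectic type.
\end{Theorem}

For example, a non-trivial self-dual irreducible module whose sources have odd dimension is of quadratic type. Theorems \ref{T:quadratic} and \ref{T:irreducible} are proved in \ref{SS:quadratic}.

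Condition \eqref{E:star} can be read off from a single conjugacy class. Call a class $K$ of $N$ {\em regular} if it is $2$-regular and $u_xu_y=u_yu_x$ whenever $x\in K$ and $y\in C_N(x)$. Let $\cK_0$ be the set of regular classes whose elements are inverted by elements of $N^-$. When $Z$ is self-dual, $\cK_0$ is simply the set of real $2$-regular classes of $N$. Let $\cM_0$ be the set of self-dual members of $\cM$.

\begin{Theorem}\label{T:bijection}
There is a bijection $M\mapsto K_M$ from $\cM_0$ to $\cK_0$ such that, for every type $\X$, an $\X$-admissible element $t$ satisfies \eqref{E:star} if and only if it inverts an element of $K_M$.

So the number of modules of type $\X$ in $\cM$ is the number of regular classes of $N$ containing an element inverted by an $\X$-admissible element.
\end{Theorem}

For $V=1$ and quadratic forms, the last assertion is the theorem of Gow and Murray \cite{GM19} that the quadratic principal indecomposable modules are as numerous as the strongly real $2$-regular classes.

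Next we show that the index bound is the only general restriction on the isomorphism types of the symmetric vertices of a module.

\begin{Theorem}\label{T:realise}
Let $V$ be a finite $2$-group and let $P_1,\dots,P_n$, with $n\geq1$, be groups which each contain $V$ with index $2$. Then there are a finite group $G$ and an indecomposable $kG$-module, with vertex $V$ and trivial source, whose symmetric vertices are, up to isomorphism, exactly $P_1,\dots,P_n$.
\end{Theorem}

Finally let $\cB$ be a real block of $kG$, with defect group $D$ and extended defect group $E\geq D$ in the sense of \cite{Gow88}. Murray proved that the diagonal subgroup $\Delta E$ is a symmetric vertex of the $k(G\times G)$-module $\cB$, and left open whether all symmetric vertices of $\cB$ are conjugate to it \cite[Theorem 1.5 and the remark after it]{M16}. For $\alpha\in\op{Aut}(E)$ put $\Delta_\alpha E=\{(\alpha(g),g)\mid g\in E\}$.

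\begin{Theorem}\label{T:block}
The symmetric vertices of\/ $\cB$ are exactly the $G\times G$-conjugates of the groups $\Delta_\alpha E$, where $\alpha$ runs over the automorphisms of $E$ which fix $D$ elementwise. They are all conjugate to $\Delta E$ if and only if each such $\alpha$ is induced by an element of $N_G(E)$.
\end{Theorem}

The last condition fails for the non-principal block of $S_3\times C_2$, so the answer to Murray's question is no. We prove Theorems \ref{T:bijection}, \ref{T:realise} and \ref{T:block} in \ref{SS:bijection}, \ref{SS:realise} and \ref{SS:blocks}.

These results leave a question about $2$-groups, namely to find the type of $Z$ and the admissible involutions. We do not solve that in general, and Example \ref{Ex:notadmissible} shows that it cannot be avoided.

The paper is arranged as follows. Section \ref{S:General} contains elementary facts on forms. In Section \ref{S:Adjoints} we construct $\Lambda$ and compute the adjoints of certain forms on it. The two main steps are in Section \ref{S:Induction}. Proposition \ref{P:reduction} splits a form on $\op{Ind}_V^GZ$ into pieces indexed by sets of one or two cosets of $V$, and Proposition \ref{P:trace} tests the surviving pieces by taking traces. Section \ref{S:Vertices} contains the proofs of the theorems, a short proof of a conjecture from \cite{GM19}, and examples.

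All modules are left modules which are free of finite rank over the coefficient ring. We write $E_H(M)$ for the ring of $RH$-endomorphisms of $M$, and $\tr_H^G$ for a relative trace map. Standard facts on vertices, points and blocks can be found in \cite{NT} and \cite{Thevenaz}.

\section{Generalities}\label{S:General}

\subsection{Forms on a direct sum}\label{SS:sums}

Let $\X(M)$ be the $RG$-module of all $\X$-forms on $M$. For $f\in\X(M)$, let $b_f$ be $f$ itself if $f$ is bilinear, and the polarization of $f$ if $f$ is quadratic. Write $b^\tau$ for the transpose of a bilinear form $b$. Then $b_f^\tau=\epsilon b_f$, where $\epsilon=-1$ for symplectic type and $\epsilon=1$ for the other two types.

Suppose that $M=\bigoplus_{i\in I}M_i$ as $R$-modules. We regard forms on a sum of some of the $M_i$, and pairings $M_i\times M_j\rightarrow R$, as forms on $M$ by composing with the projections. Then
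\begin{equation}\label{E:split}
\X(M)=\bigoplus_{J\subseteq I,\ 1\leq|J|\leq2}\X_J.
\end{equation}
Here $\X_{\{i\}}=\X(M_i)$, and for $i\ne j$ the module $\X_{\{i,j\}}$ consists of the $\X$-forms on $M_i\oplus M_j$ which vanish on $M_i$ and on $M_j$. The forms $f\in\X_{\{i,j\}}$ correspond bijectively to the pairings $\beta:M_i\times M_j\rightarrow R$, by the rule
\begin{equation}\label{E:pair}
b_f=\beta+\epsilon\beta^\tau.
\end{equation}
In the quadratic case $f(m_i+m_j)=\beta(m_i,m_j)$. So $b_f$ determines $f$, and $\X_{\{i,j\}}$ depends on the type only through $\epsilon$. The form $f$ is non-degenerate on $M_i\oplus M_j$ if and only if $\beta$ is perfect.

The {\em hyperbolic} $\X$-form on $W\oplus W^*$ is the one given by the evaluation pairing.

\begin{Lemma}\label{L:degenerate}
Let $M$ be a self-dual indecomposable $RG$-module. The degenerate $G$-invariant bilinear forms on $M$ are a submodule of the $R$-module of all invariant bilinear forms. The quotient is isomorphic to $k$, and $\tau$ acts trivially on it. In particular $b\pm b^\tau$ is degenerate for each invariant $b$.
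\begin{proof}
An isomorphism $M\cong M^*$ identifies the invariant forms with $E_G(M)$, and the degenerate ones with the radical of this local ring. The quotient is $k$. On it $\tau$ is a scalar of square $1$, and $\op{char}(k)=2$.
\end{proof}
\end{Lemma}

\subsection{Relative projectivity}

The next lemma is \cite[Lemma 4.3]{M16} in the case of symmetric forms over $k$.

\begin{Lemma}\label{L:Higman}
A non-degenerate $G$-invariant $\X$-form $f$ on $M$ is $H$-projective if and only if $f\in\tr_H^G(\X(M)^H)$.
\begin{proof}
A form induced from an $RH$-module $U$ is the relative trace of a form on $1\otimes U$, and restriction to an $RG$-submodule commutes with $\tr_H^G$. This gives the `only if'.

Let $f=\tr_H^G(f_0)$. Give $U=\op{Res}_H^G(M\oplus M^*)$ the sum of $f_0$ and the hyperbolic form. This sum is non-degenerate, and it restricts to $f_0$ on $M$. The $RG$-map $m\mapsto\sum_{gH}g\otimes(g^{-1}m,0)$ pulls the induced form on $\op{Ind}_H^GU$ back to $f$. As $f$ is non-degenerate, the map is an isometry onto an orthogonal summand.
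\end{proof}
\end{Lemma}

From now on we call every element of $\tr_H^G(\X(M)^H)$ an $H$-projective form, whether or not it is degenerate. Such a form is projective relative to each subgroup containing a conjugate of $H$. The $H$-projective forms on a direct summand of $M$ are exactly the restrictions of the $H$-projective forms on $M$.

We also need the following consequence of Higman's criterion. If a non-degenerate bilinear form $b$ on $M$ equals $\tr_H^G(b_0)$ for some $H$-invariant bilinear form $b_0$, then $M$ is $H$-projective. Indeed $1_M=\tr_H^G(b^{-1}b_0)$, where forms are viewed as maps $M\rightarrow M^*$.

\section{Adjoints}\label{S:Adjoints}

We keep the notation of the introduction, and put $L=\op{Ind}_V^GZ$ and $A=E_G(L)$. We identify $Z$ with $1\otimes Z$, so that $L=\bigoplus_{gV\in G/V}gZ$.

\subsection{The twisted group algebra}

This subsection is a concrete version of Puig correspondence \cite[\S\S19, 26]{Thevenaz}. By Mackey's formula
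\begin{equation}\label{E:Mackey}
\op{Res}_V^GL=L'\oplus\bigoplus_{x\in N}xZ,
\end{equation}
where no direct summand of $L'$ is isomorphic to $Z$. We call an $RV$-map {\em split} if it has a left inverse. As $E_V(Z)$ is local, a sum of non-split maps from $Z$ is non-split.

\begin{Lemma}\label{L:split}
Let $a:L\rightarrow W$ be an $RG$-map whose restriction to $Z$ is not split. Then $aj$ is not split, for every $RV$-map $j:Z\rightarrow L$.
\begin{proof}
We may assume that $j$ maps into one of the summands in \eqref{E:Mackey}. If $aj$ is split then so is $j$. Hence $j$ is an isomorphism onto some $xZ$, and the restriction of $a$ to $xZ$ is split. Conjugating by $x^{-1}$ shows that the restriction of $a$ to $Z$ is split.
\end{proof}
\end{Lemma}

For an indecomposable $RV$-module $W$, let $\fI_W$ be the ideal of all $a\in A$ such that $paj\in J(E_V(W))$ for all $RV$-maps $j:W\rightarrow L$ and $p:L\rightarrow W$. By Lemma \ref{L:split}, $\fI_Z$ consists of the $a$ whose restriction to $Z$ is not split. Define $\Lambda=A/\fI_Z$.

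For $x\in N$, choose an $RV$-isomorphism $Z\rightarrow x^{-1}Z$. It extends uniquely to a unit $\hat u_x\in A$, which maps each $gZ$ onto $gx^{-1}Z$. Let $u_x$ be the image of $\hat u_x$ in $\Lambda$. A different choice multiplies $u_x$ by an element of $k^\times$.

Restriction to $Z$ identifies $A$ with $\op{Hom}_{RV}(Z,L)$. So \eqref{E:Mackey} shows that the $u_x$ are a $k$-basis of $\Lambda$. Also $u_xu_y\in k^\times u_{xy}$, as $\hat u_x\hat u_y$ maps $Z$ onto $(xy)^{-1}Z$.

A primitive idempotent $e\in A$ lies outside $\fI_Z$ if and only if $Z$ is isomorphic to a summand of $\op{Res}_V^G(eL)$, that is, if and only if $eL\in\cM$. So the $M\in\cM$ correspond to the irreducible $\Lambda$-modules $S_M$. If $eL\cong M$, then $e$ acts with rank $1$ on $S_M$ and as zero on the other irreducible modules. Moreover $\dim S_M$ is the multiplicity of $M$ in $L$. Write $\chi_M(a)$ for the trace on $S_M$ of an element $a$ of $A$ or $\Lambda$.

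\begin{Lemma}\label{L:regular}
Let $x\in N$ have $2$-regular part $x'$. There is $c\in k^\times$ such that $\chi_M(x)=c\chi_M(x')$ for all $M\in\cM$.
\begin{proof}
Let $y$ be the $2$-part of $x$. Then $u_y$ and $u_{x'}$ commute, being scalar multiples of powers of $u_x$. Some $u_y^{2^n}$ is a non-zero scalar, so $u_y$ is a non-zero scalar plus a nilpotent element. Hence $u_x-cu_{x'}$ is nilpotent for some $c\in k^\times$.
\end{proof}
\end{Lemma}

\subsection{Adjoints of induced pairings}

\begin{Lemma}\label{L:adjoint}
Let $w\in\ov N$, let $\beta:Z\times wZ\rightarrow R$ be a $V$-invariant pairing and let $b=\tr_V^G(\beta)$.
\begin{itemize}
\item[(i)] If $\beta$ is not perfect, then $b$ is degenerate on each summand of $L$ which lies in $\cM$.
\item[(ii)] If $\beta$ is perfect, then $b$ is non-degenerate. Its adjoint $\sigma$ on $A$, defined by $b(am,m')=b(m,a^\sigma m')$, induces an anti-automorphism of $\Lambda$. For $x\in N$, $a\in\Lambda$ and $M\in\cM$ we have
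$$
u_x^\sigma\in k^\times u_{w^{-1}x^{-1}w}\qquad\mbox{and}\qquad\chi_M(a^\sigma)=\chi_{M^*}(a).
$$
\end{itemize}
\begin{proof}
(i) The map $L\rightarrow L^*$, $m\mapsto b(m,-)$, sends $Z$ into the summand $(wZ)^*$ by means of $\beta$. So it is not split on $Z$. Let $M\in\cM$ be a summand of $L$, and choose a split map $Z\rightarrow M$. If $b$ were non-degenerate on $M$, the composite $Z\rightarrow M\rightarrow L\rightarrow L^*\rightarrow M^*$ would be split, contrary to Lemma \ref{L:split}.

(ii) The form $b$ pairs $gZ$ perfectly with $gwZ$ and is zero on all other pairs of summands. So it is non-degenerate. It identifies $a^\sigma$ with the transpose of $a$ on $L^*$, and therefore $\fI_Z^\sigma=\fI_{Z^*}$. Now $Z^*\cong wZ$, and $\fI_{wZ}=\fI_Z$ because $A$ commutes with $N_G(V)$. So $\sigma$ acts on $\Lambda$.

If $m\in gZ$ and $m'\in Z$, then $b(\hat u_xm,m')=0$ unless $gV=w^{-1}x$. So the unit $\hat u_x^\sigma$ maps $Z$ onto $w^{-1}xwZ$. This gives the first formula.

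For each idempotent $e\in A$, the form $b$ pairs $eL$ perfectly with $e^\sigma L$. So $\sigma$ induces a $k$-linear anti-isomorphism $\op{End}_k(S_{M^*})\rightarrow\op{End}_k(S_M)$. Such a map preserves traces, which gives the second formula.
\end{proof}
\end{Lemma}

The removal of the cocycle in the next lemma follows \cite[\S\S3.4, 5.2]{M16}. We use Fong's Lemma \cite{Fong}: a non-trivial self-dual irreducible module in characteristic $2$ has symplectic type, and hence even dimension.

\begin{Lemma}\label{L:Scott}
Let $Z$ be self-dual. Then the $u_x$ can be scaled so that $\Lambda=kN$ and $S_{M^*}\cong S_M^*$ for all $M\in\cM$. There is a unique $M\in\cM_0$ with $\chi_M(1)\ne0$, and $S_M$ is then the trivial $kN$-module.
\begin{proof}
Apply Lemma \ref{L:adjoint}(ii) with $w=1$. Then $u_x^\sigma u_x$ is a non-zero scalar, and we scale $u_x$ to make it $1$. If $u_xu_y=cu_{xy}$, then $c^2=(u_xu_y)^\sigma u_xu_y=1$, so $c=1$. Thus $\Lambda=kN$ and $\chi_{M^*}(x)=\chi_M(x^{-1})$. Irreducible modules are determined by their trace functions, so $S_{M^*}\cong S_M^*$. The last assertion now follows from Fong's Lemma.
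\end{proof}
\end{Lemma}

\section{Induction and forms}\label{S:Induction}

\subsection{Standard forms}

Let $t$ be $\X$-admissible. Identify $\op{Ind}_V^{T_t}Z$ with the submodule $Z+tZ$ of $L$, and let $f_0$ be a form on it as in Definition \ref{D:admissible}. We call $f=\tr_{T_t}^G(f_0)$ a {\em standard $\X$-form at $t$}. It is a $T_t$-projective form on $L$, and
\begin{equation}\label{E:standard}
b_f=\tr_V^G(\beta)\quad\mbox{for a perfect $V$-invariant pairing }\beta:Z\times tZ\rightarrow R.
\end{equation}
This is clear for $t=1$. For $t\ne1$, the invariant form $f_0$ vanishes on both $Z$ and $tZ$, so it is given by a pairing $\beta$ as in \eqref{E:pair}. Invariance means that $\beta$ is $V$-invariant and $t\cdot\beta=\epsilon\beta^\tau$. Hence $b_{f_0}=\tr_V^{T_t}(\beta)$.

This also shows that the $\X$-admissibility of an involution depends only on the element $\epsilon$ of $R$.

The following proposition extends the expansion of a form on $kG$ in terms of involutions, due to Gow and Willems \cite{GW93}. The cancellation of transposed terms also underlies Murray's proof of the index bound.

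\begin{Proposition}\label{P:reduction}
Let $M\in\cM$ be a direct summand of $L$ which has a non-degenerate $H$-projective $\X$-form. Then there are an $\X$-admissible $t$ with $T_t\leq_GH$, and a standard $\X$-form at $t$ which is non-degenerate on $M$.
\begin{proof}
Apply \eqref{E:split} to $L=\bigoplus gZ$. The group $G$ permutes the summands $\X_J$ as it permutes the subsets $J$ of $G/V$. Let $H_J$ be the setwise stabilizer of $J$ in $H$. Then each $H$-projective form on $L$ is a sum of forms
$$
f=\tr_{H_J}^G(f_J),\qquad f_J\in\X_J^{H_J}.
$$
The given form on $M$ is the restriction of such a sum. So by Lemma \ref{L:degenerate}, one of these forms $f$ is non-degenerate on $M$. Conjugating $H$, $J$ and $f_J$ does not change $f$, so we may assume that $V\in J$.

Suppose that $J=\{V\}$. Then $H_J\leq V$ and $M$ is $H_J$-projective. So $V=H_J\leq H$. By Lemma \ref{L:adjoint}(i), $f_J$ is non-degenerate on $Z$. Thus $f$ is a standard form at $1$.

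Suppose that $J=\{V,gV\}$ with $g\notin V$. Put $K=H_J\cap V$, so that $K\leq V\cap{}^gV$ and $[H_J:K]\leq2$. The form $f_J$ is given by a $K$-invariant pairing $\beta:Z\times gZ\rightarrow R$. If $K=H_J$, then
$$
b_f=\tr_K^G(\beta)+\epsilon\tr_K^G(\beta)^\tau,
$$
which is degenerate on $M$ by Lemma \ref{L:degenerate}. So there is $h\in H_J$ interchanging $V$ and $gV$. As $h$ fixes $\beta+\epsilon\beta^\tau$, we have $h\cdot\beta=\epsilon\beta^\tau$. Hence $b_f=\tr_K^G(\beta)$, and $M$ is $K$-projective. This forces $K=V$. So $g$ normalizes $V$, the coset $t=gV=hV$ is an involution, and $T_t=H_J\leq H$. By Lemma \ref{L:adjoint}(i), $\beta$ is perfect. Thus $t$ is $\X$-admissible and $f$ is a standard form at $t$.
\end{proof}
\end{Proposition}

\subsection{A trace criterion}

Let $f$ be a standard $\X$-form at $t$ and let $\sigma$ be the adjoint of $b_f$. Then $\sigma^2=1$, as $b_f^\tau=\epsilon b_f$. By \eqref{E:standard} and Lemma \ref{L:adjoint}(ii), $\sigma$ permutes the lines $ku_x$ of $\Lambda$, and it fixes $ku_x$ if and only if $t$ inverts $x$. It acts trivially on each fixed line, as $\op{char}(k)=2$. Therefore
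\begin{equation}\label{E:fixed}
\{a\in\Lambda\mid a^\sigma=a\}=\{a+a^\sigma\mid a\in\Lambda\}+\sum_{t\text{ inverts }x}ku_x.
\end{equation}
Note that $\chi_M(a+a^\sigma)=2\chi_M(a)=0$ when $M$ is self-dual.

\begin{Proposition}\label{P:trace}
For $M\in\cM_0$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is non-degenerate on some direct summand of $L$ isomorphic to $M$.
\item[(b)] $eL\cong M$ for some idempotent $e\in A$ with $e^\sigma=e$.
\item[(c)] $t$ satisfies \eqref{E:star}.
\end{itemize}
\begin{proof}
If (a) holds, then orthogonal projection onto the summand satisfies (b).

Assume (b). As $\chi_M(e)=1$, equation \eqref{E:fixed} gives $x\in N$ inverted by $t$ with $\chi_M(x)\ne0$. Then $t$ also inverts the $2$-regular part of $x$, and (c) follows from Lemma \ref{L:regular}.

Assume (c). Since $M$ is self-dual, $\sigma$ induces a $k$-linear involution of $\op{End}_k(S_M)$. By the Skolem--Noether theorem this is the adjoint of a non-degenerate symmetric bilinear form $B$ on $S_M$ (see \cite[Lemma 3.1]{M16}). Suppose that $B$ is alternating, with symplectic basis $v_1,w_1,\dots,v_n,w_n$. Then each self-adjoint endomorphism $a$ has trace
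$$
\sum_i\bigl(B(av_i,w_i)+B(aw_i,v_i)\bigr)=0.
$$
But (c) provides a self-adjoint element $u_x$ with non-zero trace. So $B(s,s)\ne0$ for some $s\in S_M$.

Lift the orthogonal projection onto $ks$ to a primitive idempotent $e\in A$. Then $eL\cong M$. Both $e$ and $e^\sigma$ act on $S_M$ as this projection, so $ee^\sigma e$ is a unit of the local ring $eAe$. Hence $e^\sigma:eL\rightarrow e^\sigma L$ has a left inverse, and it is an isomorphism as the ranks agree. Now $b_f(m,m')=b_f(m,e^\sigma m')$ for $m,m'\in eL$, and $b_f$ pairs $eL$ perfectly with $e^\sigma L$. So $f$ is non-degenerate on $eL$.
\end{proof}
\end{Proposition}

\section{Symmetric and quadratic vertices}\label{S:Vertices}

\subsection{Theorem \ref{T:main}}\label{SS:main}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $M$ has a non-degenerate $H$-projective $\X$-form, then Propositions \ref{P:reduction} and \ref{P:trace} give the required $t$. Conversely, let $t$ be $\X$-admissible and satisfy \eqref{E:star}. By Proposition \ref{P:trace}, a standard form at $t$ restricts to a non-degenerate $T_t$-projective form on a copy of $M$. This form is $H$-projective whenever $T_t\leq_GH$.

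The only $2$-regular element inverted by $t=1$ is $x=1$. So by Lemma \ref{L:Scott}, the identity is $\X$-admissible and satisfies \eqref{E:star} exactly in case (i). In that case $V$ is among the groups $T_t$ which occur, and it is contained in all of them. Otherwise all the groups which occur have order $2|V|$, so each is minimal.
\end{proof}

\subsection{Decomposable modules and other fields}\label{SS:fields}

The next result reduces the case of an arbitrary module to Theorem \ref{T:main}. The parity argument in it goes back to \cite{GW95}.

\begin{Proposition}\label{P:decomposable}
An $RG$-module $M$ has a non-degenerate $H$-projective $\X$-form if and only if $M$ is self-dual and $H$-projective, and each self-dual indecomposable summand of odd multiplicity has such a form.
\begin{proof}
Let $f$ be such a form on $M$. Then $M$ is self-dual and $H$-projective. Fix a decomposition of $M$ into indecomposables, and let $U_1,\dots,U_n$ be the copies of a self-dual module $U$ in it, with $n$ odd. The restrictions of $b_f$ to $U_i\times U_j$, taken modulo degenerate forms, make an $n\times n$ matrix over $k$. This matrix is invertible because $f$ is non-degenerate, and symmetric by Lemma \ref{L:degenerate}. As $n$ is odd, some diagonal entry is non-zero. So $f$ is non-degenerate on some $U_i$.

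Conversely, $M\cong M'\oplus W\oplus W^*$, where $M'$ is the sum of one copy of each self-dual summand of odd multiplicity. By Higman's criterion the evaluation pairing of $W$ is a trace from $H$. So the hyperbolic form on $W\oplus W^*$ is $H$-projective, and we add to it the given forms on the summands of $M'$.
\end{proof}
\end{Proposition}

Now let $F$ be any field of characteristic $2$, with algebraic closure $k$. Our definitions and Lemma \ref{L:Higman} apply over $F$. If $M$ is an indecomposable $FG$-module, then $k\otimes_FM\cong(M_1\oplus\dots\oplus M_r)^m$, where the $M_i$ are non-isomorphic indecomposable modules permuted transitively by $\op{Aut}(k/F)$. They have the same Green vertices as $M$.

\begin{Corollary}\label{C:fields}
Let $M$ be self-dual. If $m$ is odd and $M_1$ is self-dual, then the $\X$-vertices of $M$ are those of $M_1$. Otherwise $M$ has type $\X$ and its $\X$-vertices are its Green vertices.
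\begin{proof}
The $H$-projective $\X$-forms on $M$ span those on $k\otimes M$. Identify $M^*$ with $M$. If all $H$-projective $\X$-forms $f$ on $M$ are degenerate, then all the $b_f$ lie in $J(E_G(M))$. Their span then lies in the nilpotent ideal $k\otimes J(E_G(M))$. It follows that $M$ has a non-degenerate $H$-projective $\X$-form if and only if $k\otimes M$ has one. Now apply Proposition \ref{P:decomposable}.
\end{proof}
\end{Corollary}

\subsection{Theorems \ref{T:quadratic} and \ref{T:irreducible}}\label{SS:quadratic}

\begin{proof}[Proof of Theorem \ref{T:quadratic}]
If $Z$ has quadratic type then it has symmetric type. So under the hypothesis of (i), Theorem \ref{T:main}(ii) applies to both types. They have the same admissible involutions, as $\epsilon=1$ for both. If $R=k$, the same reasoning applies to symplectic type.

For (ii), every $t$ satisfies \eqref{E:star} for $\Sc(V,Z)$, with $x=1$. So $\Sc(V,Z)$ has quadratic type if and only if there is a quadratic-admissible element. Any such element lies in $N^-=N$.
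\end{proof}

\begin{proof}[Proof of Theorem \ref{T:irreducible}]
By Fong's Lemma $M$ has symmetric type. Suppose that it is not of quadratic type. By Theorem \ref{T:quadratic}, $Z$ is self-dual but not of quadratic type, and $M\cong\Sc(V,Z)$. Choose $e\in A$ with $eL\cong M$, and let $\ov e$ be its image in $\Lambda=kN$. Then $eAe\cong E_G(M)=k$, and so $\ov e\Lambda\ov e=k$. Hence the projective cover $\Lambda\ov e$ of the trivial $kN$-module has just one trivial composition factor. Its head and socle are both trivial, so it is the trivial module. Thus $|N|$ is odd.

Conversely, suppose that $Z$ is self-dual and $|N|$ is odd. Then $N^-=N$ contains no involution. By Theorem \ref{T:main}, $M$ can have type $\X$ only if $Z$ has type $\X$. Taking $\X$ to be quadratic type gives the converse. Taking it to be symplectic type, and using Fong's Lemma, gives the last assertion.
\end{proof}

\subsection{Theorem \ref{T:bijection}}\label{SS:bijection}

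We use the theorem of Asano, Osima and Takahasi that the number of irreducible $\Lambda$-modules equals the number of regular classes of $N$ \cite[Theorem 1]{Reynolds}. The idea of comparing ranks in the real part of a character table comes from \cite{GM19}.

\begin{proof}[Proof of Theorem \ref{T:bijection}]
If $N^-$ is empty, then so are $\cM_0$ and $\cK_0$. So fix $w\in N^-$, and let $\sigma$ be as in Lemma \ref{L:adjoint}(ii). Note that $N^-=wN$.

The map $\chi:\Lambda\rightarrow k^{\cM}$, $a\mapsto(\chi_M(a))_M$, is surjective. Up to a non-zero scalar, $\chi(u_x)$ depends only on the class of the $2$-regular part of $x$, by Lemma \ref{L:regular}. If that class is not regular then $\chi(u_x)=0$, because $\chi$ is constant on conjugates. For each regular class $K$ choose $x\in K$ and put $v_K=\chi(u_x)$. These vectors span $k^{\cM}$, so by the theorem just quoted they are a basis.

Let $*$ be the involution of $k^{\cM}$ which permutes the coordinates by duality. Then $\chi(a^\sigma)=\chi(a)^*$. So $*$ permutes the lines $kv_K$, and it fixes $v_K$ exactly when $K\in\cK_0$. Hence the $v_K$ with $K\in\cK_0$ give a basis of $\ker(1+*)/\op{im}(1+*)$. Restriction of coordinates identifies this quotient with $k^{\cM_0}$. Therefore the matrix
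$$
C=\bigl((v_K)_M\bigr)_{M\in\cM_0,\ K\in\cK_0}
$$
is square and invertible. A non-zero term of its determinant gives a bijection $M\mapsto K_M$ such that $\chi_M$ does not vanish on $K_M$.

Let $t$ be $\X$-admissible. Let $\cM_t$ be the set of $M\in\cM_0$ for which $t$ satisfies \eqref{E:star}, and let $\cK_t\subseteq\cK_0$ be the set of regular classes containing an element inverted by $t$. By definition, the columns of $C$ indexed by $\cK_t$ lie in $k^{\cM_t}$. We claim that they span this subspace.

Let $M\in\cM_t$, and take $e$ as in Proposition \ref{P:trace}(b), for a standard form at $t$. Then $\chi(e)$ is the unit vector at $M$. By \eqref{E:fixed}, its restriction to $\cM_0$ is a combination of the restrictions of the $\chi(u_x)$ with $x$ inverted by $t$. Each of these is zero or a multiple of a column indexed by $\cK_t$. This proves the claim.

As $C$ is invertible, we get $|\cK_t|=|\cM_t|$. Clearly $K_M\in\cK_t$ implies $M\in\cM_t$, and the converse now follows by counting. The last assertion of the theorem then follows from Theorem \ref{T:main}.
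\end{proof}

\subsection{Theorem \ref{T:realise}}\label{SS:realise}

\begin{Lemma}\label{L:lifting}
Let $t_1,\dots,t_n$ be involutions in a finite group $N_1$. There is a surjection of finite groups $N_2\rightarrow N_1$ such that an involution of $N_1$ lifts to an involution of $N_2$ if and only if it is conjugate to some $t_i$.
\begin{proof}
Let $s\in N_1$ be an involution and put $m=|N_1|/2$. Left multiplication on $N_1$ commutes with right multiplication by $s$. This embeds $N_1$ in $C_2\wr S_m$, with $S_m$ permuting the cosets $g\langle s\rangle$. Let $N(s)$ be the preimage of $N_1$ in $C_4\wr S_m$.

An involution which is not conjugate to $s$ fixes no coset, so it lifts to an involution of $N(s)$. On the other hand $s$ fixes the coset $\langle s\rangle$ and has a non-trivial entry there, so no lift of $s$ has square $1$. Take $N_2$ to be the fibre product over $N_1$ of the $N(s)$, as $s$ runs over the involutions which are not conjugate to any $t_i$.
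\end{proof}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:realise}]
As a left $V$-set, each $P_i$ consists of two regular orbits. So the regular representations embed all the $P_i$ in one symmetric group, in such a way that the embeddings agree on $V$. Let $G_1$ be the group which they generate. It normalizes $V$, and so it permutes the two orbits. This gives a sign character of $N_1=G_1/V$ which is $-1$ on the generator $t_i$ of each $P_i/V$.

Choose $N_2$ as in Lemma \ref{L:lifting}, and put
$$
G=C_3\rtimes(G_1\times_{N_1}N_2),
$$
where the elements of sign $-1$ invert $C_3$ and the others centralize it. Then $V$ is normal in $G$. For the trivial source $Z=k$ we have $N=G/V=C_3\rtimes N_2$, and all involutions of $N$ are admissible.

The group $N$ maps onto $S_3$. Using Lemma \ref{L:Scott}, choose $M$ so that $S_M$ is inflated from the $2$-dimensional irreducible $kS_3$-module. Then $M$ is self-dual, $M\not\cong\Sc(V,Z)$, and $\chi_M(x)\ne0$ if and only if the image of $x$ in $S_3$ has order $3$. So an involution $t\in N$ satisfies \eqref{E:star} if and only if it has sign $-1$.

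By the choice of $N_2$, the images of these involutions in $N_1$ are exactly the conjugates of the $t_i$. The projection $G\rightarrow G_1$ maps $T_t$ isomorphically onto the corresponding conjugate of $P_i$. Theorem \ref{T:main}(ii) completes the proof.
\end{proof}

\subsection{Real $2$-blocks}\label{SS:blocks}

For the rest of the paper $R=k$, unless stated otherwise. Let $\cB$ be a real block of $kG$, with identity $1_\cB$ and central character $\omega$. Write $c^G$ for the conjugacy class of $c\in G$, and $K^+$ for the sum of a subset $K$ of $G$. Let $^o$ be the anti-automorphism of $kG$ which inverts the elements of $G$. It fixes $1_\cB$ and preserves $\omega$.

We recall the definition of the pair $(D,E)$ from \cite{Gow88}; see also \cite[\S5.7]{M16}. For the principal block, $D=E$ is a Sylow $2$-subgroup of $G$. Otherwise there is a real $2$-regular element $x\ne1$ which has non-zero coefficient in $1_\cB$ and satisfies $\omega((x^G)^+)\ne0$. Then $E$ is a Sylow $2$-subgroup of $C_G^*(x)=N_G(\{x,x^{-1}\})$, and $D=C_E(x)$ is a defect group of $\cB$, of index $2$ in $E$. We fix $y\in E\backslash D$. In both cases $\Delta D$ is a Green vertex of $\cB$ as a module for $\Gamma=G\times G$.

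Call $c\in G$ {\em good} if it is real and $\omega((c^G)^+)\ne0$. Let $\Gamma_c$ be the stabilizer of the set $\{1,c\}$, for the action $(g,h)\cdot c=gch^{-1}$ of $\Gamma$ on $G$. Then
\begin{equation}\label{E:Gamma}
\Gamma_c=\Delta C_G(c)\cup\{(cg,g)\mid g\mbox{ inverts }c\},
\end{equation}
and $\Delta C_G(c)$ has index $2$ in $\Gamma_c$ when $c$ is real and $c\ne1$.

\begin{Lemma}\label{L:good}
Let $H\leq\Gamma$. Then $\cB$ has a non-degenerate $H$-projective symmetric form if and only if $H$ contains a conjugate of a Sylow $2$-subgroup of\/ $\Gamma_c$, for some good $c$.
\begin{proof}
The symmetric forms on $kG$ have a basis $f_J$, permuted by $\Gamma$ and indexed by the subsets $J\subseteq G$ of size $1$ or $2$. Here $f_J(g,h)=1$ if $\{g,h\}=J$, and $f_J(g,h)=0$ otherwise. Let $\Gamma_J$ be the stabilizer of $J$. The $H$-projective forms are spanned by the elements
$$
[\Gamma_J:H\cap\Gamma_J]\,\tr_{\Gamma_J}^\Gamma(f_J).
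$$
Each $J$ is conjugate to some $\{1,c\}$. The corresponding orbit sum is $(g,h)\mapsto B_1(gz,h)$, where $B_1$ is the form with orthonormal basis $G$ and $z=(c^G\cup(c^{-1})^G)^+$. As $B_1$ is non-degenerate on $\cB$, the orbit sum is non-degenerate on $\cB$ if and only if $\omega(z)\ne0$. If $c$ is not real then $\omega(z)=2\omega((c^G)^+)=0$. The result now follows from Lemma \ref{L:degenerate}.
\end{proof}
\end{Lemma}

The next lemma is a version of the min-max property of extended defect groups in \cite{Gow88} and \cite{M06}. We prove the form that we need.

\begin{Lemma}\label{L:minmax}
Let $\cB$ be non-principal. Then each good $c$ has a conjugate which is centralized by $D$ and inverted by $y$.
\begin{proof}
The group $\tilde G=G\times\langle o\rangle$ acts on $G$ by conjugation and inversion. Its $2$-subgroup $\tilde E=\langle D,(y,o)\rangle$ fixes $x$. Let $P$ be a Sylow $2$-subgroup of the stabilizer of $c$. As $c$ is real, $(c^G)^+=\tr_P^{\tilde G}(c)$. The element $(c^G)^+1_\cB$ is a unit of $Z(\cB)$, and its inverse $v$ is fixed by $\tilde G$. So $1_\cB=\tr_P^{\tilde G}(vc)$.

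Thus the coefficient of $x$ in $1_\cB$ is a sum over $\tilde G/P$ whose terms are constant on $\tilde E$-orbits. It is non-zero, so $\tilde E$ fixes a coset of $P$. Hence $\tilde E$ fixes a conjugate of $c$.
\end{proof}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:block}]
Suppose that $\cB$ is principal. Lemma \ref{L:good}, with $c=1$, gives a non-degenerate $\Delta D$-projective form on $\cB$. As $\Delta D$ is a Green vertex, its conjugates are the only symmetric vertices. So assume that $\cB$ is not principal.

The automorphisms of $E$ which fix $D$ elementwise are the maps $\alpha_z$ with $\alpha_z(y)=zy$, where $z\in Z(D)$ is inverted by $y$. Indeed, these conditions on $z\in D$ say that $zy$ acts on $D$ as $y$ does, and that $(zy)^2=y^2$.

Suppose that $c$ is centralized by $D$ and inverted by $y$. By \eqref{E:Gamma},
$$
U_c=\langle\Delta D,(cy,y)\rangle
$$
is a subgroup of $\Gamma_c$, and it has order $|E|$. Theorem \ref{T:main} shows that a symmetric vertex of $\cB$ has order at most $2|D|=|E|$. So by Lemmas \ref{L:good} and \ref{L:minmax}, the symmetric vertices of $\cB$ are the conjugates of those $U_c$ for which $c$ is good and $U_c$ is a Sylow $2$-subgroup of $\Gamma_c$.

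Take such a $c$. If $c=1$ then $U_c=\Delta E$. Otherwise $D$ is a Sylow $2$-subgroup of $C_G(c)$, so the $2$-part $z$ of $c$ lies in $Z(D)$. Write $c=zd^2$, where $d\in\langle c\rangle$ has odd order. Then $D$ centralizes $d$, and $y$ inverts $z$ and $d$. So $d^{-1}(cy)d=zy$, and $(d^{-1},1)$ conjugates $U_c$ to $\Delta_{\alpha_z}E$.

Conversely, let $z\in Z(D)$ be inverted by $y$, and put $c=zx$. Then $y$ inverts $c$, and $D\leq C_G(c)\leq C_G(x)$. So $D$ is a Sylow $2$-subgroup of $C_G(c)$, and $U_c$ is a Sylow $2$-subgroup of $\Gamma_c$. As above, $U_c$ is conjugate to $\Delta_{\alpha_z}E$. It remains to show that $c$ is good.

Put $Y=N_G(D)$, and let $W$ be an irreducible module in the Brauer correspondent of $\cB$ in $Y$. For each class $K$ of $G$, the element $(K\cap C_G(D))^+$ acts on $W$ as the scalar $\omega(K^+)$. By Sylow's theorem $c^G\cap C_G(D)=c^Y$ and $x^G\cap C_G(D)=x^Y$. As $D$ acts trivially on $W$, we obtain
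$$
\omega((c^G)^+)=[C_Y(x):C_Y(c)]\,\omega((x^G)^+).
$$
The index is odd, since $D$ is a Sylow $2$-subgroup of both groups. So $c$ is good.

Finally, $(g,h)\in\Gamma$ conjugates $\Delta_\alpha E$ to $\Delta_{\alpha'}E$ if and only if $g$ and $h$ normalize $E$ and $\alpha'({}^ha)={}^g\alpha(a)$ for all $a\in E$. Taking $\alpha'=1$ gives the last assertion.
\end{proof}

\subsection{A lower bound from eigenvalues}

The following observation is independent of Theorem \ref{T:main}.

\begin{Proposition}\label{P:eigenvalue}
Suppose that the $kG$-module $M$ has a non-degenerate $H$-projective symmetric form. Let $g\in G$ be a $2$-regular element which has an eigenvalue of odd multiplicity on $M$. Then $H$ contains a conjugate of a Sylow $2$-subgroup $P$ of $C_G^*(g)$.
\begin{proof}
Let $\sigma$ be the adjoint of the form. By Lemma \ref{L:Higman}, $1_M=\tr_H^G(\theta)$ with $\theta=\theta^\sigma\in E_H(M)$. Let $p$ be the projection onto the given eigenspace along the others. Each element of $P$ conjugates $p$ to $p$ or $p^\sigma$. If $\theta'$ is self-adjoint, then $p\theta'$ and $p^\sigma\theta'$ have the same trace. So the function $aH\mapsto\op{trace}(p\cdot{}^a\theta)$ is constant on the $P$-orbits in $G/H$. Its values sum to $\op{trace}(p)=1$. Hence $P$ fixes a coset.
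\end{proof}
\end{Proposition}

If $\varphi$ is the Brauer character of $M$ and $\varphi(g)/2$ is not an algebraic integer, then $g$ has such an eigenvalue. So some symmetric vertex of a self-dual irreducible $M$ contains $P$, and $P\not\leq C_G(g)$ if $g\ne1$ is real. This proves the conjecture at the end of \cite[\S4]{GM19}, where we take the `extended defect groups' of $M$ to mean its symmetric vertices, and $g\ne1$.

\subsection{Examples}

\begin{Example}
Let $G=S_3\times D$, where $D$ is elementary abelian of order $2^n$. The non-principal block has defect group $D$ and extended defect group $E=C_2\times D$. There are $2^n$ automorphisms of $E$ which fix $D$ elementwise, and $N_G(E)=E$ acts trivially on $E$. So this block has $2^n$ conjugacy classes of symmetric vertices.
\end{Example}

\begin{Example}
Let $R$ be arbitrary and let $Z=R$ be trivial. Every involution of $N=N_G(V)/V$ is quadratic-admissible, and the identity is not. So the number of indecomposable trivial source modules with vertex $V$ and quadratic type is the number of $2$-regular classes of $N$ whose elements are inverted by an involution. If $2\ne0$ in $R$, then no element is symplectic-admissible. In that case no indecomposable trivial source $RG$-module has symplectic type.
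\end{Example}

Our last example shows that an involution in $N^-$ need not be admissible, even if $Z$ has symplectic type.

\begin{Example}\label{Ex:notadmissible}
Let $T=\langle a\rangle\times\langle b\rangle\cong C_4\times C_2$ and $V=\langle a^2,b\rangle$. Let $\nu\ne0$ be a nilpotent endomorphism of $Z=k^2$, and let $a^2$ and $b$ act as $1+\nu$ and $1+\mu\nu$, where $\mu\in k\backslash\{0,1\}$. Then $Z$ is faithful and indecomposable, with vertex $V$. It has symplectic type, given by the determinant. As $E_V(Z)=k[\nu]$ and $\nu$ is self-adjoint, all invariant bilinear forms on $Z$ are symmetric. It is not of quadratic type, since $\op{O}_2(k)=k^\times\rtimes C_2$ has no Klein four-subgroup.

Suppose that a symmetric form $B$ on $Z\oplus aZ$ makes $aV$ admissible. Then $\gamma(z,z')=B(z,az')$ is a non-degenerate invariant form on $Z$, and
$$
\gamma(z,z')=B(az',z)=B(a^2z',az)=\gamma(a^2z',z)=\gamma(z,a^2z').
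$$
This is impossible, as $a^2$ acts non-trivially.

Now let $G=C_3\rtimes T$, where $a$ inverts $C_3$ and $b$ centralizes it. Then $N\cong S_3$ has no admissible involution, and $\cM$ has two members, both self-dual. By Theorem \ref{T:main}, $\Sc(V,Z)$ has symplectic type but not quadratic type. The other member is not even of symmetric type, although every involution of $N$ satisfies \eqref{E:star} for it.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Fong} P. Fong, On decomposition numbers of $J_1$ and $R(q)$, {\em Symposia Mathematica XIII}, Academic Press, 1974, 415--422.

\bibitem{Gow88} R. Gow, Real $2$-blocks of characters of finite groups, {\em Osaka J. Math.} {\bf 25} (1988), 135--147.

\bibitem{GM19} R. Gow, J. Murray, Quadratic principal indecomposable modules and strongly real elements of finite groups, arXiv:1803.03182.

\bibitem{GM21} R. Gow, J. Murray, Self-dual modules in characteristic two and normal subgroups, {\em J. Algebra} {\bf 570} (2021), 119--139.

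\bibitem{GW93} R. Gow, W. Willems, Quadratic geometries, projective modules and idempotents, {\em J. Algebra} {\bf 160} (1993), 257--272.

\bibitem{GW95} R. Gow, W. Willems, A note on Green correspondence and forms, {\em Comm. Algebra} {\bf 23} (1995), 1239--1248.

\bibitem{M06} J. Murray, Strongly real $2$-blocks and the Frobenius--Schur indicator, {\em Osaka J. Math.} {\bf 43} (2006), 201--213.

\bibitem{M16} J. C. Murray, Symmetric bilinear forms and vertices in characteristic $2$, {\em J. Algebra} {\bf 462} (2016), 338--374; arXiv:1501.00862.

\bibitem{NT} H. Nagao, Y. Tsushima, {\em Representations of Finite Groups}, Academic Press, 1989.

\bibitem{Reynolds} W. F. Reynolds, Twisted group algebras over arbitrary fields, {\em Illinois J. Math.} {\bf 15} (1971), 91--103.

\bibitem{Thevenaz} J. Th\'evenaz, {\em $G$-Algebras and Modular Representation Theory}, Oxford University Press, 1995.

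\end{thebibliography}

\end{document}
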